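# When does a power of the order of a group divide the number of solutions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Solomon, Gordon–Rodriguez-Villegas, and Klyachko–Mkrtchyan give conditions under which the number of tuples in a group $G$ with a property expressed through given words is a multiple of $|G|$. We find the exact power of $|G|$ for every finite collection of words. All such numbers are multiples of $|G|^m$ if and only if a change of variables breaks the collection into $m$ independent parts, each satisfying the Gordon–Rodriguez-Villegas condition. Thus, divisibility alone detects free products. For example, a word $w$ in at least three variables lies in a proper free factor if and only if the number of solutions to $w^t=1$ is divisible by $|G|^2$ for all $t$ and all finite $G$. For a single arbitrary system of equations, higher divisibility forces the associated group to have more than one end in the profinite sense, and forces its truncated augmentation ideals to split. This gives the exact power for closed orientable 3-manifold groups and for right-angled Artin groups.

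## 0. Introduction

**Solomon theorem** [Solo69]. *If a coefficient-free system has more unknowns than equations, then the number of its solutions in a finite group $G$ is a multiple of $|G|$.*

Solutions are homomorphisms to $G$ from the group $\Gamma$ presented by the system. In these terms, it is known exactly when the conclusion holds.

**Gordon–Rodriguez-Villegas theorem** [GRV12]. *Let $\Gamma$ be finitely generated. Then $|G|$ divides $|\mathrm{Hom}(\Gamma,G)|$ for all finite $G$ if and only if $\Gamma$ has infinite abelianisation.*

The last condition says that the matrix of exponent sums has rank less than the number of unknowns. Klyachko and Mkrtchyan [KM14] extended the divisibility to first-order formulae. They also asked whether a large gap between the rank and the number of unknowns produces higher powers of $|G|$, and showed that it does not. The group $\langle x,y,z\mid z=z^xz^y\rangle$ even maps onto a free group of rank two, yet it has $54$ homomorphisms to $S_3$.

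The subsequent general theorems (see [KM17], [BKV19], [BK22], [Khud25]) concern divisors of $|G|$. Higher divisibility was studied for particular targets, such as symmetric groups [KrMu14]. To our knowledge, no criterion for divisibility by $|G|^2$ was known.

There is one evident source of higher powers: if a problem falls into independent parts, then the numbers of solutions multiply. Our main theorem says that *this is the only source*. An excess of divisibility, however small and at a single prime, already forces a free product decomposition.

The closest earlier results belong to another subject. Puder and Parzanchevski [PP15] proved that a word whose values are uniformly distributed in all finite groups is primitive. Wilton [Wil18], Garrido and Jaikin-Zapirain [GJ23], and Jaikin-Zapirain, Souza, and Zalesskii [JSZ26] detect free factors and free products from profinite completions, which encode the exact numbers of solutions. We use only the power of one prime dividing these numbers. Our last step (Lemma 5) follows the method of [GJ23]. The new part is the passage from divisibility to cohomology.

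The results are stated in Section 1 and illustrated in Section 2. Section 3 proves the main theorem and the theorem on ends. Section 4 proves the theorem on the augmentation ideal.

**Notation.** The group $G$ is always finite, $\Gamma$ is finitely generated, $\Gamma'$ is its commutator subgroup, and $x^y=y^{-1}xy$. The letters $p$ and $\ell$ denote different primes, and $v_p$ is the $p$-adic valuation. Modules are left modules. A *derivation* is a map $d\colon\Gamma\to W$ with $d(gh)=d(g)+gd(h)$; it is *inner* if $d(g)=(g-1)v$ for some $v\in W$. The derivations form a group $\mathrm{Der}(\Gamma,W)$. We write $\mathbb F_\ell[[\widehat\Gamma]]$ for the inverse limit of the group algebras $\mathbb F_\ell Q$ of the finite quotients $Q$ of $\Gamma$. Finally,
$$
e_p(\Gamma)=\inf_G\frac{v_p(|\mathrm{Hom}(\Gamma,G)|)}{v_p(|G|)},
$$
where $G$ ranges over the finite groups of order divisible by $p$. So $|G|^m$ always divides $|\mathrm{Hom}(\Gamma,G)|$ if and only if $e_p(\Gamma)\geqslant m$ for all $p$.

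## 1. Main theorem

Let $F$ be the free group with basis $x_1,\dots,x_n$, and let $\mathcal H=\{H_1,\dots,H_k\}$ be a family of finitely generated subgroups of $F$. In other words, we are given several finite tuples of words. We identify $G^n$ with $\mathrm{Hom}(F,G)$.

Two homomorphisms $F\to G$ are *$\mathcal H$-equivalent* if, for each $j$, their restrictions to $H_j$ are conjugate by an element of $G$, which may depend on $j$. An *$\mathcal H$-property* is a union of equivalence classes. Here are some $\mathcal H$-properties:

- satisfying a system of equations whose left-hand sides lie in $H_1\cup\dots\cup H_k$ and whose right-hand sides are $1$;
- the values of the $j$th tuple of words being simultaneously conjugate to given elements of $G$, as in [KM14, Corollary 2];
- the values of the $j$th tuple satisfying a given coefficient-free first-order formula;
- any Boolean combination of these.

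We say that $\mathcal H$ is *$m$-split* if $F=F_1*\dots*F_m$, where each $H_j$ is conjugate to a subgroup of some $F_i$, and each $F_i$ has an epimorphism onto $\mathbb Z$ killing the subgroups thus placed in it.

This means that, after an invertible change of variables and a conjugation of each tuple, the variables fall into $m$ blocks and each tuple involves only one block. In addition, the exponent-sum matrix of each block has rank less than the number of its variables.

**Main theorem.** *For any family $\mathcal H$ and any positive integer $m$, the following conditions are equivalent.*

1. *For every finite group $G$, the number of tuples with any $\mathcal H$-property is divisible by $|G|^m$.*
2. *There are a prime $p$ and $\varepsilon>0$ such that $e_p(\Gamma)\geqslant m-1+\varepsilon$ for every group $\Gamma=\langle x_1,\dots,x_n\mid u_1,\dots,u_t\rangle$ with relators in $H_1\cup\dots\cup H_k$.*
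3. *The family $\mathcal H$ is $m$-split.*

So the best exponent is always an integer, it is the same for all primes, and ordinary equations suffice to find it. If $H_j=\langle w_j\rangle$, then Condition 2 concerns the systems $w_1^{t_1}=\dots=w_k^{t_k}=1$.

**Corollary 1.** *Suppose that the least rank of a free factor of $F$ containing a word $w$ is $d\geqslant2$. Then $n-d+1$ is the largest $m$ such that the number of solutions to $w^t=1$ is divisible by $|G|^m$ for all $t$ and $G$. The same is true for the number of tuples at which $w$ takes a value in a given conjugacy class.*

**Proof.** The family $\{\langle w\rangle\}$ is clearly $(n-d+1)$-split. If it is $m$-split, then one factor has rank at least $d$, so $n\geqslant d+m-1$. ∎

If $w$ lies in a free factor of rank one, then $\{\langle w\rangle\}$ is $(n-1)$-split. Together with Corollary 1, this gives the example from the abstract.

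Now consider one fixed system, that is, one group $\Gamma$. Recall that $\Gamma$ has at most one end if and only if $H^1(\Gamma,\mathbb F_\ell\Gamma)=0$. The profinite analogue of this condition controls divisibility.

**Theorem on ends.** *Let $\Gamma=\Gamma_1*\dots*\Gamma_s$. Suppose that each $\Gamma_i$ is infinite cyclic, or has finite abelianisation, or satisfies $H^1(\Gamma_i,\mathbb F_\ell[[\widehat\Gamma_i]])=0$. Then, for every $p\ne\ell$, the number $e_p(\Gamma)$ equals the number of factors with infinite abelianisation.*

*In particular, for any finitely generated $\Gamma$, the inequality $e_p(\Gamma)>1$ implies that $H^1(\Gamma,\mathbb F_\ell[[\widehat\Gamma]])\ne0$ for all $\ell\ne p$.*

**Corollary 2.** *Let $X$ be a closed connected orientable 3-manifold. Then $|G|^m$ divides $|\mathrm{Hom}(\pi_1X,G)|$ for all $G$ if and only if $X$ has at least $m$ prime summands with positive first Betti number.*

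**Proof.** Such a summand is either $S^1\times S^2$ or aspherical. Let $\Gamma$ be the group of an aspherical summand. Poincaré duality and Shapiro's lemma give
$$
H^1(\Gamma,\mathbb F_\ell[[\widehat\Gamma]])=\varprojlim H^1(\Gamma,\mathbb F_\ell[\Gamma/N])=\varprojlim H_2(N,\mathbb F_\ell),
$$
where $N$ ranges over the normal subgroups of finite index. This space is dual to $\varinjlim H^2(N,\mathbb F_\ell)$. The latter vanishes because 3-manifold groups are good in the sense of Serre (see [AFW15]), so that each class of positive degree dies on a finite-index subgroup. It remains to apply the theorem. ∎

Our third theorem gives computable upper bounds for an arbitrary system.

**Theorem on the augmentation ideal.** *Let $I$ be the augmentation ideal of $\mathbb Q\Gamma$ and let $r\geqslant1$. If the module $I/I^{r+1}$ is a direct sum of $s$ indecomposable modules, then $e_p(\Gamma)\leqslant s$ for all but finitely many $p$.*

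*In particular, if $|G|^m$ always divides $|\mathrm{Hom}(\Gamma,G)|$, then each $I/I^{r+1}$ is a direct sum of $m$ nonzero submodules.*

For $r=1$, the bound $s$ is the number of unknowns minus the rank of the exponent-sum matrix. The case $r=2$ already gives much more. If all exponent sums of a word $w$ vanish, then $w\equiv\prod_{i<j}[x_i,x_j]^{a_{ij}}$ modulo $[F',F]$. We call the tensor $\sum a_{ij}(x_i\otimes x_j-x_j\otimes x_i)$ the *quadratic part* of $w$. It lies in $E\otimes E$, where $E=\mathbb Q\otimes F/F'$.

**Corollary 3.** *Consider a system $w_1=\dots=w_k=1$ with zero exponent-sum matrix. Let $P\subseteq E\otimes E$ be the span of the quadratic parts of the $w_j$. If the number of solutions is always divisible by $|G|^m$, then*
$$
E=E_1\oplus\dots\oplus E_m\quad\text{and}\quad P=P_1\oplus\dots\oplus P_m,\quad\text{where } E_i\ne0\text{ and } P_i\subseteq E_i\otimes E_i .
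$$

**Proof.** The Magnus expansion gives $I/I^2=E$ and $I^2/I^3=(E\otimes E)/P$. Let $I/I^3=M_1\oplus\dots\oplus M_m$ with $M_i\neq0$, and let $E_i$ be the image of $M_i$ in $E$. Then $E_i\ne0$ and $E=\bigoplus E_i$. Also, $I^2/I^3$ is the direct sum of the spaces $IM_i$, which are the images of the $E\otimes E_i$. Hence $P=\bigoplus P\cap(E\otimes E_i)$. A skew-symmetric tensor in $E\otimes E_i$ lies in $E_i\otimes E_i$. ∎

## 2. Examples

**Example 1.** *The number of quadruples $(x,y,z,t)$ such that exactly one of the elements $(xy)^2(zt)^2$ and $[xz,y]$ is a cube is divisible by $|G|^2$.* Indeed, $xy,\ zt,\ xz,\ y$ is a basis, so this pair of words is 2-split.

**Example 2.** The proofs grow out of the following calculation. Let us solve $[x_1,y_1]\cdots[x_g,y_g]=1$ in the nonabelian group $\mathbb F_7\rtimes C$, where $|C|=3$. Each of the $3^{2g}$ solutions in $C$ has $7^{2g-1}$ lifts, except for the trivial one, which has $7^{2g}$. The total is
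$$
7^{2g-1}\bigl(3^{2g}+(7-1)\bigr),
$$
which is not divisible by $9$, however large $g$ is. A single jump of dimension, at the trivial character, has destroyed the higher divisibility. In general, we produce such a jump by *subtracting* the dimensions attached to two modules. This is possible because $-1$ is a $p$-adic limit of positive integers.

**Example 3.** *Let $\Gamma$ be the right-angled Artin group of a finite graph. Then $|G|^m$ always divides $|\mathrm{Hom}(\Gamma,G)|$ if and only if the graph has at least $m$ components.*

Sufficiency follows from the Gordon–Rodriguez-Villegas theorem. For necessity, apply Corollary 3. The tensor of an edge has rank two, so it has only one nonzero component in $\bigoplus P_i$. Therefore both ends of the edge lie in the same $E_i$. Thus each component containing an edge lies in a single $E_i$. The sum of the remaining $E_i$ meets the span of these components trivially, so its dimension is at most the number of isolated vertices.

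**Example 4.** Consider the word $z^{-1}z^xz^y$ from the introduction. Its Whitehead graph consists of three paths from $z$ to $z^{-1}$, so it is connected and has no cut vertex. By Whitehead's lemma (see [Stal99]), the word lies in no proper free factor, and the exponent in Corollary 1 is one. On the other hand, $z$ dies in every nilpotent quotient of the corresponding group, so each $I/I^{r+1}$ is a direct sum of two nonzero submodules. Hence the condition in the theorem on the augmentation ideal is not sufficient.

For one arbitrary system, we have therefore obtained only necessary conditions. We do not settle the following question.

*Suppose that $\Gamma$ is residually finite and $|G|^m$ always divides $|\mathrm{Hom}(\Gamma,G)|$. Is $\Gamma$ a free product of $m$ groups with infinite abelianisations?*

## 3. Proof of the main theorem

The implication $1\Rightarrow2$ is clear. The implication $3\Rightarrow1$ comes from the following known argument ([GRV12], [KM14]).

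**Lemma 1.** *Let $K$ be the kernel of an epimorphism $\Gamma\to\mathbb Z$ and let $\varphi\in\mathrm{Hom}(\Gamma,G)$. Exactly $|G|$ homomorphisms $\Gamma\to G$ have restriction to $K$ conjugate to that of $\varphi$.*

**Proof.** Let $B$ be the centraliser of $\varphi(K)$. The restriction of $\varphi$ has $|G:B|$ conjugates. Each of them has $|B|$ extensions to $\Gamma=K\rtimes\mathbb Z$, since the admissible images of a generator of $\mathbb Z$ form a coset of the corresponding centraliser. ∎

Suppose that $\mathcal H$ is $m$-split. Then each equivalence class in $\mathrm{Hom}(F,G)=\prod\mathrm{Hom}(F_i,G)$ is a product of $m$ equivalence classes, one for each $F_i$. By Lemma 1, the size of each of them is a multiple of $|G|$. This proves $3\Rightarrow1$.

We turn to $2\Rightarrow3$. Let $C$ be a subgroup of $\mathbb F_q^*$ of order $p^a>1$. For a finite $\mathbb F_q\Gamma$-module $W$ and $\lambda\in\mathrm{Hom}(\Gamma,C)$, let $W_\lambda$ be the same space with $g$ acting as $\lambda(g)g$. Put
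$$
z_\lambda(W)=\dim_{\mathbb F_q}\mathrm{Der}(\Gamma,W_\lambda).
$$

**Lemma 2.** *Let $W_1,\dots,W_t$ be finite $\mathbb F_q\Gamma$-modules and let $c_1,\dots,c_t$ be integers of arbitrary signs. Then*
$$
e_p(\Gamma)\leqslant\frac{v_p(\Sigma)}a,\qquad\text{where}\quad
\Sigma=\sum_{\lambda\in\mathrm{Hom}(\Gamma,C)}q^{\,c_1z_\lambda(W_1)+\dots+c_tz_\lambda(W_t)} .
$$

**Proof.** The number $\Sigma$ is positive, so its valuation is finite. Take $b>v_p(\Sigma)$. Since $q^{p^b}\equiv1\pmod{p^b}$, changing the $c_i$ by multiples of $p^b$ does not change $v_p(\Sigma)$. So we may assume that all $c_i$ are positive.

Put $V=\bigoplus W_i^{c_i}$, let $Q$ be the image of $\Gamma$ in $\mathrm{GL}(V)$, and consider the groups
$$
G_r=V^r\rtimes(C^r\times Q).
$$
Here $Q$ acts diagonally, and the $i$th copy of $C$ acts by scalars on the $i$th copy of $V$ and trivially on the others.

A homomorphism $\Gamma\to G_r$ consists of a homomorphism $\psi\colon\Gamma\to Q$ and $r$ independent pairs. Each pair is a character $\lambda\colon\Gamma\to C$ together with a derivation into $V$, on which $g$ acts as $\lambda(g)\psi(g)$. Let $\sigma(\psi)$ be the number of such pairs. Then
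$$
\nu_r:=|\mathrm{Hom}(\Gamma,G_r)|=\sum_{\psi}\sigma(\psi)^r ,
$$
and $\sigma(\psi)=\Sigma$ for the natural map $\psi\colon\Gamma\to Q$.

Now we use a classical argument on power sums. Let $\sum b_jX^j$ be the product of the polynomials $X-y$ over all values $y\ne\Sigma$ of $\sigma$. Then $\sum b_j\nu_{r+j}=D\Sigma^r$, where $D$ is a nonzero integer independent of $r$. Hence, for each $r$, there is $j\geqslant0$ such that
$$
v_p(\nu_{r+j})\leqslant r\,v_p(\Sigma)+v_p(D).
$$
Since $v_p(|G_{r+j}|)\geqslant ar$, it remains to let $r\to\infty$. ∎

Fix $p$ and $\ell$, and put $A=\Gamma/\Gamma'\Gamma^{p^a}$. We say that $\Gamma$ is *$a$-tight* if it has a finite quotient $Q=\Gamma/N$ with $N\subseteq\Gamma'\Gamma^{p^a}$ such that every derivation $\Gamma\to\mathbb F_\ell Q$ becomes inner after projection to $\mathbb F_\ell A$. The same then holds over each finite extension of $\mathbb F_\ell$, as one sees by expanding in a basis.

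**Lemma 3.** *Let $\Gamma=\Gamma_1*\dots*\Gamma_s$. Suppose that each of $\Gamma_1,\dots,\Gamma_m$ is infinite cyclic or $a$-tight, and that the other factors have finite abelianisations whose orders have product $c$. If $a$ is sufficiently large in terms of $p$, $\ell$, and $c$, then*
$$
e_p(\Gamma)\leqslant m+\frac{m^2+v_p(c)}a .
$$

**Proof.** Let $h_i$ be the number of homomorphisms from $\Gamma_i$ to a cyclic group of order $p^a$. Choose a power $q_0$ of $\ell$ with $q_0\equiv1\pmod{p^2}$. Then $v_p(q_0^{p^j}-1)=v_p(q_0-1)+j$. So, if $a\geqslant v_p(q_0-1)$, there is a power $q$ of $\ell$ such that
$$
a\leqslant v_p(q-1)\leqslant a+m\qquad\text{and}\qquad v_p(q-1)\ne v_p(h_i)\ \text{ for } i\leqslant m .
$$
We also assume that $p^a>c$.

For the tight factors, take the quotients $Q_i$ from the definition. For the other factors, put $Q_i=1$. The group $Q=\prod Q_i$ is a quotient of $\Gamma$. Let $J$ be the kernel of the augmentation $\mathbb F_qQ\to\mathbb F_q$. The functor $\mathrm{Der}$ is left exact, so
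$$
u(\lambda):=z_\lambda(\mathbb F_qQ)-z_\lambda(J)
$$
is the dimension of the image of the map $\mathrm{Der}(\Gamma,(\mathbb F_qQ)_\lambda)\to\mathrm{Der}(\Gamma,(\mathbb F_q)_\lambda)$.

A derivation of a free product is an arbitrary collection of derivations of the factors. Moreover, as a $\Gamma_i$-module, $\mathbb F_qQ$ is a direct sum of copies of $\mathbb F_qQ_i$, and its augmentation is the sum of their augmentations. Therefore $u(\lambda)=\sum u_i(\lambda|_{\Gamma_i})$, where $u_i$ is defined in the same way from $\Gamma_i$ and $Q_i$. Hence
$$
\Sigma:=\sum_\lambda q^{u(\lambda)}=\Sigma_1\cdots\Sigma_s,\qquad\text{where}\quad\Sigma_i=\sum_{\lambda\in\mathrm{Hom}(\Gamma_i,C)}q^{u_i(\lambda)} .
$$
There are three cases.

*The factor is infinite cyclic.* Then $u_i=1$ identically, and $\Sigma_i=qp^a$.

*The factor is tight.* Each $\lambda$ factors through $A_i=\Gamma_i/\Gamma_i'\Gamma_i^{p^a}$, and hence through $Q_i$. The linear map sending $x\in Q_i$ to $\lambda(x)x$ is an isomorphism of modules $\mathbb F_qQ_i\to(\mathbb F_qQ_i)_\lambda$. Its composition with the augmentation sends $x$ to $\lambda(x)$, so it factors through $\mathbb F_qA_i$.

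Thus the image in question consists of inner derivations. It contains all of them, since the augmentation is surjective. So $u_i(\lambda)=1$ for $\lambda\ne1$, while $u_i(1)=0$, and
$$
\Sigma_i=qh_i-(q-1).
$$
The two terms have different valuations. Hence $v_p(\Sigma_i)\leqslant v_p(q-1)\leqslant a+m$.

*The factor has finite abelianisation and $i>m$.* Here $\Sigma_i\equiv h_i\pmod{p^a}$, and $h_i$ divides $|\Gamma_i/\Gamma_i'|<p^a$. Hence $v_p(\Sigma_i)\leqslant v_p(|\Gamma_i/\Gamma_i'|)$.

Altogether, $v_p(\Sigma)\leqslant m(a+m)+v_p(c)$, and Lemma 2 applies. ∎

**Lemma 4.** *Let $H_1,\dots,H_k$ be subgroups of $\Gamma$, where $k\geqslant0$. Suppose that every derivation $\Gamma\to\mathbb F_\ell[[\widehat\Gamma]]$ that is inner on each $H_j$ is inner. Then, for each $a$, there is a finite-index normal subgroup $N\subseteq\Gamma'\Gamma^{p^a}$ such that every derivation $\Gamma\to\mathbb F_\ell[\Gamma/N]$ that is inner on each $H_j$ becomes inner in $\mathbb F_\ell A$.*

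**Proof.** For each such $N$, consider the tuples $(d,v_1,\dots,v_k)$, where $d\colon\Gamma\to\mathbb F_\ell[\Gamma/N]$ is a derivation, $d(h)=(h-1)v_j$ for $h\in H_j$, and the projection of $d$ to $\mathbb F_\ell A$ is not inner. These sets of tuples are finite and form an inverse system. If all of them were nonempty, then an element of the inverse limit would contradict the hypothesis. ∎

**Proof of the theorem on ends.** Let $m$ be the number of factors with infinite abelianisation. Lemma 1 gives $e_p(\Gamma)\geqslant m$. By Lemma 4 with $k=0$, each of these $m$ factors is infinite cyclic or is $a$-tight for all $a$. Now apply Lemma 3 and let $a\to\infty$. ∎

To verify the hypothesis of Lemma 4 for free groups, we need two known results.

**Garrido–Jaikin-Zapirain theorem** ([GJ23], Section 5). *If $F$ is a finitely generated free group, then every finitely generated $\mathbb F_\ell F$-submodule of $\mathbb F_\ell[[\widehat F]]$ is free.*

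**Dicks–Dunwoody theorem** ([DD89], IV.2.8 and IV.2.9). *Let $d$ be a derivation from $\Gamma$ to a projective $\mathbb F_\ell\Gamma$-module. Then $\Gamma$ acts on a tree with finite edge stabilisers in such a way that a subgroup fixes a vertex if and only if $d$ is inner on this subgroup.*

**Lemma 5.** *Let $F$ be a free group of finite rank at least two. Suppose that $F$ is not a free product of two nontrivial groups with each $H_j$ conjugate into one of them. Then every derivation $d\colon F\to\mathbb F_\ell[[\widehat F]]$ that is inner on each $H_j$ is inner.*

**Proof.** Let $d(h)=(h-1)v_j$ on $H_j$. The elements $v_j$ and the values of $d$ on a basis generate a free submodule containing $d(F)$. So we obtain an action on a tree in which each $H_j$ fixes a vertex. The edge stabilisers are trivial, because $F$ is torsion-free.

Thus $F$ is the free product of a free group and of representatives of the conjugacy classes of vertex stabilisers. By hypothesis, only one of these factors is nontrivial. If it were the free group, then all $H_j$ would be trivial, and any free decomposition of $F$ would contradict the hypothesis. Hence $F$ fixes a vertex, and $d$ is inner. ∎

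**Proof of $2\Rightarrow3$.** Choose a decomposition $F=F_1*\dots*F_s$ into the largest possible number of nontrivial factors such that each $H_j$ is conjugate into a factor. Conjugating the $H_j$ affects none of the three conditions, so we assume that each $H_j$ lies in a factor. Let $\mathcal H_i$ be the family of those $H_j$ placed in $F_i$.

Number the factors so that $F_i$ has an epimorphism onto $\mathbb Z$ killing $\mathcal H_i$ precisely when $i\leqslant\mu$. If $\mu\geqslant m$, then merging factors shows that $\mathcal H$ is $m$-split. So it suffices to prove that $\mu\geqslant m$.

Take $p$ from Condition 2, a prime $\ell\ne p$, and a large $a$. We define a quotient $\Gamma_i$ of each $F_i$.

- If $i>\mu$, we kill all the subgroups from $\mathcal H_i$. The resulting group has finite abelianisation and does not depend on $a$.
- If $i\leqslant\mu$ and $F_i$ is cyclic, we put $\Gamma_i=F_i$.
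- If $i\leqslant\mu$ and $F_i$ is not cyclic, then Lemma 5 applies to $F_i$ and $\mathcal H_i$, by the maximality of $s$. We take the subgroup $N\subseteq F_i$ provided by Lemma 4 and kill $H\cap N$ for all $H\in\mathcal H_i$.

In the last case, $\Gamma_i$ is $a$-tight. Indeed, $Q=F_i/N$ is a quotient of $\Gamma_i$, and the groups $F_i$ and $\Gamma_i$ have the same quotient $A$. Take a derivation $\Gamma_i\to\mathbb F_\ell Q$ and pull it back to $F_i$. Its restriction to $H\in\mathcal H_i$ is a derivation of the finite group $H/(H\cap N)\subseteq Q$. Over this group, the module $\mathbb F_\ell Q$ is free, so its first cohomology vanishes. Thus the derivation is inner on each $H$, and so it becomes inner in $\mathbb F_\ell A$ by the choice of $N$.

Each $H\cap N$ is finitely generated, being of finite index in $H$. Hence $\Gamma=\Gamma_1*\dots*\Gamma_s$ is one of the groups in Condition 2. By Lemma 3,
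$$
m-1+\varepsilon\leqslant e_p(\Gamma)\leqslant\mu+\frac{\mu^2+v_p(c)}a ,
$$
where $c$ does not depend on $a$. Letting $a\to\infty$, we obtain $\mu>m-1$. The main theorem is proved. ∎

## 4. Splitting of the augmentation ideal

Here we prove the remaining theorem. Let $\Gamma$ have $n$ generators. The algebra $R=\mathbb Q\Gamma/I^r$ is local and finite-dimensional; all $R$-modules below are finite-dimensional. Write
$$
M=I/I^{r+1}=R^f\oplus L_1\oplus\dots\oplus L_t,
$$
where the $L_i$ are indecomposable and not free, so that $f+t=s$. For every $R$-module $W$, we have $\mathrm{Der}(\Gamma,W)=\mathrm{Hom}_R(M,W)$.

We use Auslander's observation that direct summands can be detected by an alternating sum of dimensions. By the existence theorem for almost split sequences ([ARS95], Section V.1), there are exact sequences of $R$-modules
$$
0\to D_i\to E_i\to L_i\to0
$$
such that a homomorphism $X\to L_i$ lifts to $E_i$ if and only if it is not a split epimorphism.

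Let $\zeta$ be a primitive complex $p$th root of unity and put $\mathbb K=\mathbb Q(\zeta)$. For $\lambda\colon\Gamma\to\langle\zeta\rangle$, let $\mathbb K_\lambda$ be $\mathbb K$ with $\Gamma$ acting through $\lambda$. As before, we write $W_\lambda=\mathbb K_\lambda\otimes_{\mathbb Q}W$ and $z_\lambda(W)=\dim_{\mathbb K}\mathrm{Der}(\Gamma,W_\lambda)$.

Let $\mathbb K_\lambda^\vee$ be the $\mathbb Q$-dual of $\mathbb K_\lambda$, and put $M_\lambda=R\otimes_{\mathbb Q\Gamma}(\mathbb K_\lambda^\vee\otimes_{\mathbb Q}I)$. This is a finite-dimensional $R$-module, and
$$
\mathrm{Der}(\Gamma,W_\lambda)=\mathrm{Hom}_R(M_\lambda,W)
$$
naturally in $W$. For trivial $\lambda$, we have $M_\lambda\cong M^{p-1}$. The number
$$
\delta_i(\lambda)=z_\lambda(L_i)-z_\lambda(E_i)+z_\lambda(D_i)
$$
is the dimension of the cokernel of $\mathrm{Hom}_R(M_\lambda,E_i)\to\mathrm{Hom}_R(M_\lambda,L_i)$. Therefore
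$$
0\leqslant\delta_i(\lambda)\leqslant n\dim L_i ,
$$
and $\delta_i(\lambda)>0$ exactly when $L_i$ is a direct summand of $M_\lambda$. In particular, $\delta_i(1)>0$.

**Lemma 6.** *If $p$ is sufficiently large, then $\delta_1(\lambda)\cdots\delta_t(\lambda)\ne0$ for at most $p^f$ homomorphisms $\lambda$.*

**Proof.** Let $B$ be the abelianisation of $\Gamma$ modulo torsion. For large $p$, each $\lambda$ factors through $B$. Put $W=I/I^r$.

A derivation is determined by its values on the generators, and these values are subject to linear conditions coming from the relations. So there is a matrix $J$ over $\mathbb QB$ with the following property. For any commutative $\mathbb Q$-algebra $\Omega$ and any $\chi\colon B\to\Omega^*$, the derivations into the $\chi$-twist of $\Omega\otimes W$ are the solutions to $\chi(J)y=0$. Since $\mathbb QB$ is Noetherian, finitely many rows suffice. Let $S\subset B$ be the union of the supports of all minors of $J$.

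First we place $\lambda$ on a curve along which the rank of $J$ is generically the same as at $\lambda$. This is a simple instance of the method of vanishing sums of roots of unity (cf. [Mann65]). Assume that $p>|S|$, and that $B/B_0$ has no $p$-torsion for each of the finitely many subgroups $B_0$ generated by differences of elements of $S$.

Given $\lambda$, let $B_0$ be generated by those differences that $\lambda$ kills. Then $\lambda=\zeta^\alpha$ for a homomorphism $\alpha\colon B\to\mathbb Z$ killing $B_0$. Any $p-1$ distinct $p$th roots of unity are linearly independent over $\mathbb Q$. So, if $\lambda$ annihilates a minor, then the coefficients of this minor sum to zero on each fibre of $\lambda|_S$. As $\alpha$ is constant on these fibres, the minor is also annihilated by $\chi=T^\alpha$, where $T$ is an indeterminate.

Thus the matrix $\chi(J)$ has the same rank at $T=\zeta$ as over $\mathbb K(T)$. Hence every solution at $T=\zeta$ extends to a solution over the local ring of this point. In particular, it extends to $T=\zeta(1+\epsilon)$, where $\epsilon^2=0$.

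Let $Y=\mathbb Q[\epsilon]/(\epsilon^2)$, with $g\in\Gamma$ acting as $1+\alpha(g)\epsilon$. Since $I^2Y=0$ and $I^{r-1}W=0$, the tensor product $Y\otimes W$ is an $R$-module. We have shown that the map
$$
\mathrm{Hom}_R(X,Y\otimes W)\to\mathrm{Hom}_R(X,W)
$$
is surjective for $X=M_\lambda$.

Now suppose that all $\delta_i(\lambda)$ are positive. Then the map is surjective for each $X=L_i$, because $L_i$ is a summand of $M_\lambda$. It is also surjective for $X=R$, and hence for $X=M$.

In particular, the derivation $g\mapsto g-1$ into $W$ lifts to a derivation $g\mapsto(g-1)+\epsilon\beta(g)$ into $Y\otimes W$. This means that
$$
\beta(gh)=\beta(g)+g\beta(h)+\alpha(g)\,g(h-1).
$$
It follows that $g\mapsto\alpha(g)g-\beta(g)$ is a derivation into $R$, and its augmentation is $\alpha$. So $\alpha$ lies in the image $U$ of the map $\mathrm{Hom}_R(M,R)\to\mathrm{Hom}_R(M,\mathbb Q)$.

No homomorphism $L_i\to R$ is surjective, since it would split. Hence each of them takes values in the radical of $R$, and $\dim U=f$. Thus $\alpha$ belongs to the lattice $U\cap\mathrm{Hom}(\Gamma,\mathbb Z)$ of rank $f$, and there are at most $p^f$ possibilities for $\zeta^\alpha$. ∎

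Consider the integer
$$
\Delta=\sum_\lambda\delta_1(\lambda)\cdots\delta_t(\lambda).
$$
It is positive, and Lemma 6 shows that $\Delta\leqslant p^f\prod(n\dim L_i)$. So, for large $p$,
$$
v_p(\Delta)\leqslant f.
$$

By Dirichlet's theorem, we can choose an arbitrarily large prime $q\equiv1+p\pmod{p^2}$. Reduce $\zeta$ and the modules $L_i$, $E_i$, $D_i$ modulo a prime of $\mathbb Z[\zeta]$ lying over $q$; the residue field is $\mathbb F_q$. For large $q$, the finitely many numbers $z_\lambda$ do not change, since we only need to avoid finitely many denominators and nonzero minors.

By Lemma 2 with $a=1$, every sum $\sum_\lambda q^{\,j_1\delta_1(\lambda)+\dots+j_t\delta_t(\lambda)}$ with integer $j_i$ has valuation at least $e_p(\Gamma)$. Therefore the same is true of the values of the polynomial
$$
\Pi(X)=\sum_\lambda\prod_{i=1}^t\bigl((1+pX)^{\delta_i(\lambda)}-1\bigr)
$$
at the points $X_j=(q^j-1)/p$, where $j=0,\dots,p-1$.

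These points are distinct modulo $p$, because $X_j\equiv j\pmod p$. The degree of $\Pi$ is at most $\sum n\dim L_i$, which is less than $p$ for large $p$. By Lagrange interpolation, every coefficient of $\Pi$ has valuation at least $e_p(\Gamma)$. The coefficient of $X^t$ is $p^t\Delta$. Hence
$$
e_p(\Gamma)\leqslant t+v_p(\Delta)\leqslant t+f=s .
$$
This proves the theorem. ∎

In this proof, $\Gamma$ acts unipotently on all the reduced modules, so the groups $G_r$ from Lemma 2 are soluble. Therefore, in the last assertion of the theorem on the augmentation ideal, in Corollary 3, and in Example 3, it is enough to assume divisibility for soluble $G$.
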